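\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sq}{{\mathsf q}}
\newcommand{\Lip}{{\rm Lip}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonlinear oceanic waves]{Trapping and dispersion of nonlinear oceanic waves:\\ the critical coupling}
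\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheverry, Gallagher, Paul and Saint-Raymond proved that, for the shallow water system linearized around a zonal current, Poincar\'e waves disperse while Rossby waves may be trapped. They could pass unconditionally to the nonlinear system only after multiplying the nonlinearity by $\e^\eta$ with $\eta>0$. We prove trapping and dispersion for the original system $\eta=0$, and for all $\eta>-1/4$, on arbitrary bounded time intervals and with an explicit formula for the limiting energy density. The exponent is optimal when there is an equator: the linear approximation fails at $\eta=-1/4$, and uniform bounds fail below. The main tool is a sharp Strichartz estimate which holds across the crossing of the Rossby and Poincar\'e modes.
\end{abstract}

\maketitle

\section{Introduction}

A mechanism for the long life of oceanic eddies was established in \cite{CGPS}. A pulse of wind creates fast Poincar\'e waves, which leave the region of observation, and slow Rossby waves, which a zonal current can hold in place. That analysis is linear. The purpose of this paper is to show that the mechanism operates in the nonlinear equations, and to find the amplitude of the pulse at which the linear description stops being valid.

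\subsection{The model}
Let $x_1\in\R$ be the longitude, $x_2\in\R$ the latitude, $b(x_2)$ the Coriolis parameter and $(\bar u(x_2),0)$ the current. In the scaling of \cite{CGPS}, the fluctuation $U=(u_0,u_1,u_2)\in\R^3$ of the sound speed and of the velocity solves
\begin{equation}\label{NL}
\e^2\p_tU+A_\e U+\e^{3+\eta}\bigl(S_1(U)\e\p_1U+S_2(U)\e\p_2U\bigr)=0,
\end{equation}
where
\begin{gather*}
A_\e=\e^2\bar u\,\p_1+\begin{pmatrix}0&\e\p_1&\e\p_2\\ \e\p_1&0&-b+\e^2\bar u'\\ \e\p_2&b&0\end{pmatrix},\\
S_1(U)=\begin{pmatrix}u_1&u_0/2&0\\ u_0/2&u_1&0\\0&0&u_1\end{pmatrix},\qquad
S_2(U)=\begin{pmatrix}u_2&0&u_0/2\\0&u_2&0\\ u_0/2&0&u_2\end{pmatrix}.
\end{gather*}
The Saint-Venant system of \cite{CGPS} is the case $\eta=0$. Other values of $\eta$ describe fluctuations whose amplitude is multiplied by $\e^\eta$. We denote by $U_\e$ the solution with data $U_{\e,0}$, and by $V_\e$ the solution with the same data of
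\begin{equation}\label{LIN}
\e^2\p_tV+A_\e V=0.
\end{equation}
Writing $C_b^\infty$ for the functions which are bounded with all their derivatives, we assume throughout that
\begin{equation}\label{hypb}
\bar u\in C_b^\infty(\R),\qquad b'\in C_b^\infty(\R),\qquad |b|+|b'|\ge c_0>0.
\end{equation}
This includes the betaplane $b=\beta x_2$ and $b=\sin x_2$. A zero of $b$ is called an {\bf equator}, and a zero of $b'$ a {\bf critical latitude}.

\subsection{Rossby and Poincar\'e modes}
The principal symbol of $A_\e$ is $i\sA$, where
$$
\sA=\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&0&ib\\ \xi_2&-ib&0\end{pmatrix}
\quad\text{has the eigenvalues}\quad 0,\ \pm\omega,\qquad \omega=\sqrt{|\xi|^2+b^2}.
$$
We call $\Pi_0$ (Rossby) and $\Pi_\pm$ (Poincar\'e) the eigenprojectors. One has
\begin{equation}\label{proj}
\Pi_0=1-\frac{\sA^2}{\omega^2}=\frac{\sq^*\sq}{\omega^2},\qquad \sq=(-b,\,-i\xi_2,\,i\xi_1).
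\end{equation}
The {\bf Rossby rays} $\Phi^t(x,\xi)=(x^t,\xi^t)$ are the trajectories in $\{\xi_1\neq0\}$ of the Hamiltonian
$$
H=\xi_1\Bigl(\bar u-\frac{b'}{\omega^2}\Bigr).
$$
They are global, since $\xi_1$ is conserved and $\nabla H$ is bounded for fixed $\xi_1\neq0$. (The term in $b'$ is written with the opposite sign in \cite{CGPS,GPS}. The sign above is derived in Section~\ref{rossby}. As the two Hamiltonians are exchanged by $b\to-b$, the classification of rays in \cite{CGPS} is unaffected.) We let $\Lambda$ be the set of points for which $(x^t)_{t\ge0}$ is bounded, and we set
$$
\GG^t=\exp\int_0^t\Bigl(\frac{2\bar u'\xi_1\xi_2}{\omega^2}\Bigr)\circ\Phi^{t'}\,dt'.
$$

\subsection{Local well-posedness}
We use the norms
$$
\|U\|_{X^k_\e}=\sum_{j+|\alpha|\le k}\|b^j(\e\p)^\alpha U\|_{L^2(\R^2)}.
$$
Families bounded in the space $W^4_\e$ of \cite{CGPS} are bounded in $X^4_\e$. For fixed $\e$, the theory of symmetric hyperbolic systems gives a unique maximal solution $U_\e\in C([0,T_\e[;X_\e^4)$, whose norm is unbounded if $T_\e<\infty$. The Sobolev inequality $\|U\|_{L^\infty}\le C\e^{-1}\|U\|_{X_\e^2}$ makes $\eta=0$ the borderline case for the energy method.

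\section{Main results and strategy of the proofs}

Rossby waves do not disperse on a critical latitude, so we need to measure the initial potential vorticity there. With $U_{\e,0}=(u_0,u_1,u_2)$, put
$$
q_{\e,0}=\e\p_1u_2-\e\p_2u_1-bu_0,\qquad \pi_\e(c)=\|q_{\e,0}\|_{L^2(\{|b'|\le c\})}.
$$
We shall use one of the two conditions
\begin{gather}
\lim_{c\to0}\ \limsup_{\e\to0}\ \pi_\e(c)=0,\label{D0}\\
\pi_\e(c)=O(\e^{3/8})\quad\text{for some }c>0.\label{D}
\end{gather}
Both are void if $\inf|b'|>0$, for instance on the betaplane. Both hold for the data of \cite[Theorem~1]{CGPS}, because the set $\Sigma$ of degenerate rays excluded there contains the critical latitudes. Condition \eqref{D0} also holds for all data ${\rm Re}(U(x)e^{ik\cdot x/\e})$ with $U\in\mathcal S$, if $\{b'=0\}$ has measure zero.

\subsection{Statement of the results}
The terminology on Wigner measures is recalled in Appendix~\ref{appB}.

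\begin{Thm}[Nonlinear trapping and dispersion]\label{T1}
Let $(U_{\e,0})$ be bounded in $X^4_\e$. Assume either that $\eta=0$ and \eqref{D0} holds, or that $\eta>-1/4$ and \eqref{D} holds. Then $T_\e\to\infty$.

Suppose moreover that $(U_{\e,0})$ is compact at infinity and has a Wigner measure $\mathbf m$ which does not charge $\{\xi_1=0\}$. Let $\mu^R=\tr(\Pi_0\mathbf m)$.
\begin{enumerate}
\item For every $t>0$, the Wigner measure of $U_\e(t)$ is $\Pi_0\,\Phi^t_*(\GG^t\mu^R)$. Thus no Poincar\'e energy remains in any compact set, and
\begin{equation}\label{law}
\lim_{\e\to0}\int\varphi(x)|U_\e(t,x)|^2dx=\int\varphi(x^t)\,\GG^t\,d\mu^R\qquad\forall\varphi\in C_c(\R^2).
\end{equation}
\item If $\supp\mu^R$ meets $\Lambda$, there is a compact set $K$ such that
$$\forall t>0,\qquad \liminf_{\e\to0}\|U_\e(t)\|_{L^2(K)}>0.$$
If $\mu^R$ charges the set of points whose forward ray is relatively compact in $\{(x,\xi):b'(x_2)\ne0\}$, the lower bound can be taken uniform in $t$.
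\item If \eqref{D} holds and $|x^t|+|\xi^t|\to\infty$ for $\mu^R$-almost every initial point, then for every compact set $K$
$$\lim_{t\to\infty}\ \limsup_{\e\to0}\|U_\e(t)\|_{L^2(K)}=0.$$
\end{enumerate}
\end{Thm}

\begin{Rem}
Formula \eqref{law} shows that at each time the energy lies exactly over the rays issued from $\supp\mu^R$. The study of rays in \cite[Section~4]{CGPS} therefore applies to the nonlinear flow. We make no assumption on the zeros or the support of $\bar u$, nor on the number or the degeneracy of the critical latitudes. Away from those latitudes the data may charge $\Sigma$.

The factor $\GG^t$ accounts for the exchange of energy with the current. By (3), the singular trapped rays of \cite{CGPS}, along which $|\xi_2^t|\to\infty$, eventually lose all their energy.
\end{Rem}

Theorem~\ref{T1} rests on the following estimates.

\begin{Thm}[Approximation by the linear flow]\label{T2}
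Let $(U_{\e,0})$ be bounded in $X^4_\e$.
\begin{enumerate}
\item Assume \eqref{D} and $\eta>-1/4$. For every $T>0$ and small $\e$, the solution $U_\e$ exists on $[0,T]$ and is bounded in $X^4_\e$ there. Moreover
\begin{gather}
\|(U_\e,\e\nabla U_\e)\|_{L^4([0,T];L^\infty)}\le C\e^{-3/4},\label{Linf}\\
\sup_{[0,T]}\|U_\e-V_\e\|_{L^2}\le C\e^{\eta+1/4}.\label{err}
\end{gather}
If $\eta=-1/4$, the same holds for some $T>0$.
\item Assume \eqref{D0} and $\eta=0$. The same conclusions hold for every $T>0$, with the right-hand sides $o(\e^{-1})$ in \eqref{Linf} and $o(1)$ in \eqref{err}.
\end{enumerate}
\end{Thm}

The range of $\eta$ cannot be enlarged, and the condition at the critical latitudes cannot be dropped.

\begin{Thm}[Optimality]\label{T3}\
\begin{enumerate}
\item Suppose that $b$ vanishes somewhere. There is a family $(U^\star_\e)$, bounded in every $X^k_\e$ and microlocalized in a compact subset of $\{\xi_1\ne0,\ b'\neq0\}$, with the following properties.
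\begin{enumerate}
\item If $\eta=-1/4$ and $U_{\e,0}=MU^\star_\e$, where $M$ is a large constant, then
$$\liminf_{\e\to0}\|U_\e(t)-V_\e(t)\|_{L^2}>0\quad\text{for all small }t>0.$$
\item If $-5/4<\eta<-1/4$ and $U_{\e,0}=U^\star_\e$, then for some constant $\tau^*$
$$\sup\bigl\{\|U_\e(t)\|_{X^4_\e}:\ t<\min(T_\e,\tau^*\e^{-\eta-1/4})\bigr\}\longrightarrow\infty .$$
\end{enumerate}
\item Suppose that $b'$ vanishes somewhere and that $\eta=0$. There are data, bounded in every $X^k_\e$ and microlocalized in a compact subset of $\{\xi_1\ne0\}$, such that
$$\liminf_{\e\to0}\ \sup_{[0,T]}\|U_\e-V_\e\|_{L^2}>0\quad\text{for all small }T>0.$$
\end{enumerate}
\end{Thm}

\begin{Rem}
The time interval in (1b) shrinks to zero. If $\eta\le-5/4$, the data $\e^{-\eta-1/2}U^\star_\e$ bring us back to $\eta=-1/2$, so their norm is again amplified by an unbounded factor. We do not claim that a singularity forms. We also leave open whether $T_\e\to\infty$ when $\eta=0$ and \eqref{D0} fails. Finally, Theorem~\ref{T1} describes the leading order only: the $O(\e^\infty)$ remainders of the linear theory are not asserted for $U_\e$.
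\end{Rem}

\subsection{Related studies}
The closest work is \cite{CGPS}, preceded by the note \cite{CGPS0}. Its Theorem~1 concerns \eqref{LIN}. Its Theorem~2 gives $U_\e-V_\e\to0$ for $\eta>0$. For $\eta=0$ it gives a short uniform life span, and the convergence under the additional hypothesis $\e V_\e\to0$ in $L^2_tL^\infty_x$. Theorem~\ref{T3}(2) shows that this hypothesis is false for some data. Gallagher, Paul and Saint-Raymond \cite{GPS} extended the dispersion of Poincar\'e waves to non-zonal currents and more general $b$, by Mourre estimates. They point out that the missing $L^\infty$ bound restricts the nonlinear theory to vanishing couplings. We know of no later work removing this restriction. We consider only zonal currents. The boundedness of the derivatives of $b$, which we assume, is used in the nonlinear part of \cite{CGPS} but not in the linear one.

Nonlinear WKB solutions polarized on Rossby modes are constructed in \cite{CP}. Singular limits on the betaplane, in a scaling without short waves, are studied in \cite{GSR,DMS}, and three-scale limits with a constant-coefficient penalization in \cite{DDM}.

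Several of our tools are borrowed. The almost commuting operator of Section~\ref{nonlinear} comes from \cite{DMS,CGPS}. Strichartz estimates are a classical tool for rotating fluids \cite{CDGG}, and their derivation from short-time WKB parametrices follows \cite{BGT,KTZ}. The vector field of Section~\ref{poincare} imitates the Lorentz boosts of \cite{Kl}. The factor $\GG^t$ expresses the conservation of wave action \cite{BG}. The Burgers equation for equatorial Kelvin waves was derived formally in \cite{Boyd,Ripa}, and we justify it in our regime by the relative energy method \cite{Daf}.

\subsection{Organization of the paper}
Section~\ref{scalar} contains the main estimate, which gains $\e^{1/4}$ over the Sobolev inequality. We cut phase space dyadically according to the size of $\omega$. Each piece has its own semiclassical parameter, and on it the system reduces to scalar equations. In Section~\ref{rossby} a normal form for the potential vorticity shows that Rossby waves do not reach the critical latitudes, even in the nonlinear flow, and gives their transport law. Section~\ref{poincare} treats the escape of Poincar\'e waves. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{nonlinear}, and Theorem~\ref{T3} in Section~\ref{optimal}. Two appendices contain a scalar Strichartz estimate and the standard facts that we use.

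\section{Reduction to scalar equations and a Strichartz estimate}\label{scalar}

\subsection{Fast variables}
Let $y=x/\e$, $s=t/\e^2$ and $W(s,y)=(w_0,w_1,w_2)=\e^{3+\eta}U(t,x)$. From now on $\p_j=\p_{y_j}$, while $b$, $\bar u$ and their derivatives are evaluated at $x_2=\e y_2$. We write $\|\cdot\|$ for the norm of $L^2(dy)$ and
$$
\|f\|_k=\sum_{j+|\alpha|\le k}\|b^j\p^\alpha f\|,\qquad \|f\|_\Lip=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}.
$$
Thus $\|W\|_k=\delta\|U\|_{X^k_\e}$ with $\delta=\e^{2+\eta}$. System \eqref{NL} becomes
\begin{equation}\label{W}
\D W+A_0W=F,\qquad F=-\e^2\bar u'(0,w_2,0)-N(W),
\end{equation}
where $\D=\p_s+\e\bar u\p_1$, $N(W)=\sum_jS_j(W)\p_jW$ and
$$
A_0=\begin{pmatrix}0&\p_1&\p_2\\ \p_1&0&-b\\ \p_2&b&0\end{pmatrix}.
\qquad\text{We also set}\qquad J=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
$$
We write $\p_s+A$ for the whole linear part of \eqref{W}. The symmetric part of $A$ is $O(\e^2)$, so its flow is uniformly bounded on $L^2$ for $s\le T\e^{-2}$. With $L=-\Delta+b^2$ and $\Q W=\p_1w_2-\p_2w_1-bw_0$, a direct computation gives
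\begin{equation}\label{alg}
\Q A_0W=\e b'w_2,\qquad (A_0^2W)_2=-Lw_2-\p_1\Q W.
\end{equation}

The notation $\OO_k$ stands for a finite sum of operators $a(x_2)b^j\p^\alpha$ with $j+|\alpha|\le k$, where the matrices $a$ are bounded in $C^\infty_b$ uniformly in $\e$. Since $\langle b\rangle$ is comparable to a constant on each unit square, the Gagliardo--Nirenberg inequalities on these squares give
\begin{equation}\label{tame}
\|b^j\p^\alpha f\,\p^\gamma g\|\le C\bigl(\|f\|_{L^\infty}\|g\|_k+\|g\|_{L^\infty}\|f\|_k\bigr),\qquad j+|\alpha|+|\gamma|\le k.
\end{equation}
In particular the source term in \eqref{W} satisfies
\begin{equation}\label{F}
\|F\|_3\le C\theta\|W\|_4,\qquad \theta(s):=\e^2+\|W(s)\|_\Lip.
\end{equation}
Finally we fix an even function $\phi\in C_c^\infty(]-2,2[)$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R^+$.

The rest of this section is the proof of the following linear estimate.

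\begin{Prop}\label{Str}
Let $T>0$ and $0<c_1\le c_0/4$. Let $\D W+A_0W=F$ on $[0,S]$, where $S\le T\e^{-2}$ and $F$ is arbitrary, and put $\NN=\sup\|W\|_4+\int_0^S\|F\|_3\,ds$. For small $\e$,
$$
\Bigl(\e^2\int_0^S\|W\|_\Lip^4\,ds\Bigr)^{1/4}\le C_{c_1}\e^{1/4}\NN+C\NN^{1/3}\sup_{[0,S]}\|\Q W\|_{L^2(\{|b'|\le2c_1\})}^{2/3}.
$$
The constants depend on $T$, and $C$ does not depend on $c_1$.
\end{Prop}

We write $[f]=(\e^2\int_0^S\|f\|_{L^\infty}^4ds)^{1/4}$. We have to estimate $[f]$ for $f=\p^\alpha W$, $|\alpha|\le1$.

\subsection{The dyadic decomposition}
Let $\lambda_-$ and $\lambda_+$ be powers of $2$ comparable to $\e^{1/4}$ and $\e^{-1/8}$. We apply to $f$ the left quantization $\Op$, in the variable $y$, of
$$
1=\phi\Bigl(\frac\omega{\lambda_-}\Bigr)+\sum_{\lambda_-<\lambda\le\lambda_+}\Bigl(\phi\Bigl(\frac\omega\lambda\Bigr)-\phi\Bigl(\frac{2\omega}\lambda\Bigr)\Bigr)+\Bigl(1-\phi\Bigl(\frac\omega{\lambda_+}\Bigr)\Bigr),
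$$
where $\lambda$ runs over powers of $2$. By the Cauchy--Schwarz inequality in $\xi$, the first piece is bounded pointwise by $C\lambda_-\|f\|$.

The last piece is bounded pointwise by $C\lambda_+^{-2}\|f\|_3$. At points where $|b|\le\lambda_+/2$ this follows from Cauchy--Schwarz, since the symbol is supported in $|\xi|\ge\lambda_+/2$. At the other points we use $|f|\le C\langle b\rangle^{-2}\|f\|_3$, which follows from $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{2/3}\|f\|_{H^3}^{1/3}$ on unit squares. The same bound holds for $\Op(\phi(\omega/\lambda_+))f$, because the kernel is $O(\lambda_+^2\langle\lambda_+(y-y')\rangle^{-5})$ and $b$ is Lipschitz. The two extreme pieces thus contribute $O(\e^{1/4}\NN)$.

Now fix $\lambda\in\,]\lambda_-,\lambda_+]$ and set
$$
\ell=\min(1,\lambda),\qquad X=\frac x\ell,\qquad \Xi=\frac\xi\lambda,\qquad h=\frac\e{\lambda\ell},\qquad \beta=\frac{b(\ell X_2)}\lambda,\qquad\Omega=\frac\omega\lambda .
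$$
Then $\p_y=\lambda h\p_X$, so $\Op$ is the $h$-quantization in $(X,\Xi)$. We have $h\le C\e^{1/2}$ and $h\le C\langle\lambda\rangle^{-3}$. The function $\beta'$ is bounded in $C_b^\infty$. Hence $\langle\Omega\rangle$, where $\Omega^2=|\Xi|^2+\beta^2$, is an order function uniformly in $\lambda$ and $\e$. In the rest of this section $\sA$, $\sq$, $\Pi_j$ are evaluated at $(\Xi,\beta)$, so that $A_0=i\lambda\Op(\sA)$ and $\Q=\lambda\Op(\sq)$.

We call a symbol $a(X_2,\Xi)$ \emph{admissible} if it is supported in $\{1/2\le\Omega\le2\}$ and uniformly bounded in $C_b^\infty$. We write $\RR(\mu)$ for an operator $\mu\Op(a)$ with $a$ admissible, up to a symbol which is $O(\e^n)$ in $S(\langle\Omega\rangle^{-n})$ for all $n$. Such remainders are $O(\e^\infty)$ from $L^2$ to $L^2\cap L^\infty$ and will be ignored. For admissible $a$,
\begin{equation}\label{bern}
\|\Op(a)f\|+\lambda^{-1}\|\Op(a)f\|_{L^\infty}\le C\min\bigl(\|f\|,\langle\lambda\rangle^{-3}\|f\|_3\bigr).
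\end{equation}
The bound by $\|f\|$ follows from the Calder\'on--Vaillancourt theorem and Cauchy--Schwarz. For the other one, expanding $a=(a\Omega^{-6})\Omega^6$ gives $\Op(a)=\lambda^{-3}\sum_{j+|\gamma|=3}\RR(1)b^j\p^\gamma+\RR(h)$. Since $\D=\p_s+(\e^2/\ell)\bar u\,\p_{X_1}$, we also have
\begin{equation}\label{commD}
\D\Op(a)-\Op(a)\D=\RR(\e^2/\ell).
\end{equation}

The piece of $f$ with index $\lambda$ is $\lambda^{|\alpha|}\Op(a_\alpha)W$, where $a_\alpha=(\phi(\Omega)-\phi(2\Omega))(i\Xi)^\alpha$. With $\chi=\phi(b'/c_1)$ we split
\begin{equation}\label{split}
a_\alpha=a_\alpha\Pi_++a_\alpha\Pi_-+(1-\chi)a_\alpha\Pi_0+\chi a_\alpha\Pi_0 .
\end{equation}
We shall reduce each of the first three terms to functions $v=\RR(1)W$ which solve, in a time variable $\tau=s/s_*$ with $s_*\le\e^{-2}$, a scalar equation
\begin{equation}\label{model}
\Bigl(\p_\tau+g\p_{X_1}+\frac{i\sigma}h\Op^W_h(p)\Bigr)v=\RR(1)W+s_*\RR(1)F.
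\end{equation}
Here $p$ will satisfy the assumption of Lemma~\ref{scalarStr} on a uniform neighbourhood of the support of the symbol defining $v$. We can then apply that lemma on intervals of length at most $s_*$, with a cut-off equal to $1$ near this support. There are at most $1+S/s_*$ such intervals, and $\|\cdot\|_{L^2(dX)}=\lambda h\|\cdot\|$. Adding fourth powers and using \eqref{bern}, we obtain
\begin{equation}\label{piece}
[v]\le C\lambda(h/\sigma)^{1/4}\langle\lambda\rangle^{-3}\NN .
\end{equation}
By \eqref{bern}, a term $\RR(h)W$ also satisfies \eqref{piece}. Below, $\tilde\phi\in C_c^\infty(]0,\infty[)$ is real and equal to $1$ on $[1/3,3]$.

\subsection{The Poincar\'e modes}
Let $v=\Op(a_\alpha\Pi_\pm)W$ and $p=\pm\tilde\phi(\Omega)\Omega$. As $\Pi_\pm\sA=\pm\Omega\Pi_\pm$, the symbolic calculus and \eqref{commD} give
$$
\D v+i\lambda\Op_h^W(p)v=\RR(\lambda h)W+\RR(1)F.
$$
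This is \eqref{model} with $s_*=1/(\lambda h)=\ell/\e$, $g=\e\bar u$ and $\sigma=1$. Since $\Delta_\Xi\Omega\ge1/\Omega$, the first alternative of Lemma~\ref{scalarStr} holds.

\subsection{The Rossby modes}
By \eqref{proj}, each row of $(1-\chi)a_\alpha\Pi_0$ has the form $a\sq$, where $a$ is admissible and supported in $\{|b'|\ge c_1\}$. Let $\mathsf e=(0,0,1)$ and define
$$
v=\lambda^{-1}\Op(a)\Q W+\e\lambda^{-2}\Op(d)W,\qquad d=iab'\,\mathsf e\sA/\Omega^2 .
$$
As $\e\lambda^{-2}\le h$, we have $v=\Op(a\sq)W+\RR(h)W$. The exact identity $\Q A_0=\e b'\mathsf e$ and \eqref{commD} yield
$$
\D v=-\frac\e\lambda\Op(ab'\mathsf e+id\sA)W+\RR\Bigl(\frac{\e h}\lambda+\frac{\e^2}\ell\Bigr)W+\RR(1)F.
$$
By \eqref{proj},
$$
ab'\mathsf e+id\sA=ab'\mathsf e\Pi_0=ip\,a\sq,\qquad p=-\tilde\phi(\Omega)\,b'\,\Xi_1/\Omega^2.
$$
Moreover $\Op(pa\sq)W=\Op^W_h(p)v+\RR(h)W$. We get \eqref{model} with
$$
s_*=\ell^3/\e^2,\qquad g=\ell^2\bar u,\qquad \sigma=\ell^2/\lambda^2,
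$$
because $s_*\e h/\lambda=\sigma\le1$ and $s_*\e^2/\ell=\ell^2\le1$.

The symbol $p$ is odd in $\Xi$, and
$$
\p^2_\Xi\Bigl(\frac{\Xi_1}{\Omega^2}\Bigr)=-\frac2{\Omega^6}
\begin{pmatrix}\Xi_1(3\Omega^2-4\Xi_1^2)&\Xi_2(\Omega^2-4\Xi_1^2)\\ \Xi_2(\Omega^2-4\Xi_1^2)&\Xi_1(\Omega^2-4\Xi_2^2)\end{pmatrix}.
$$
This matrix vanishes only at $\Xi=0$. Indeed, if $\Xi_1=0$ the off-diagonal entry vanishes only for $\Xi_2=0$. If $\Xi_1\ne0$ and the first row vanishes, then $4\Xi_1^2=3\Omega^2$, so $\Xi_2=0$ and the last entry is not zero. On $\{1/3\le\Omega\le3\}$ the first row has size at least $c|\Xi|$ when $|\Xi|\le\Omega/4$. By compactness in $(\Xi,\beta)$, the matrix has size at least $c|\Xi|$ on this whole set. The second alternative of Lemma~\ref{scalarStr} therefore holds on its intersection with $\{|b'|\ge c_1/2\}$.

\subsection{Summation}
In both cases $\lambda(h/\sigma)^{1/4}$ is at most $\e^{1/4}\lambda^{1/2}$ for $\lambda\le1$, and at most $\e^{1/4}\lambda^{5/4}$ for $\lambda\ge1$. The first three terms of \eqref{split} thus contribute at most
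$$
C_{c_1}\e^{1/4}\NN\Bigl(\sum_{\lambda\le1}\lambda^{1/2}+\sum_{\lambda>1}\lambda^{1+5/4-3}\Bigr)\le C_{c_1}\e^{1/4}\NN.
$$
The last term vanishes unless $\lambda\ge c_0/4$, since $|b|\ge c_0/2$ on $\supp\chi$. For such $\lambda$ we write
$$
\Op(\chi a_\alpha\Pi_0)W=\lambda^{-1}\Op(a_\alpha\sq^*\Omega^{-2})(\chi\Q W)+\RR(h)W.
$$
The remainder is summed as before. For $\e\le c_1$ we have $\|\chi\Q W\|_3\le C\NN$. By \eqref{bern} the main terms contribute, at each time, at most
$$
C\sum_{\lambda\ge c_0/4}\lambda\min\bigl(\|\chi\Q W\|,\lambda^{-3}\NN\bigr)\le C\|\chi\Q W\|^{2/3}\NN^{1/3},
$$
with $C$ independent of $c_1$. Proposition~\ref{Str} is proved.\qed

\section{Study of the Rossby waves}\label{rossby}

\subsection{A normal form for the potential vorticity}
Let $W$ solve \eqref{W}, with $\|W\|_4\le\e$. In this paragraph $\EE$ denotes any function such that $\|\EE\|\le C\theta\|W\|_4$. In terms of $\rho=w_0+w_0^2/4$ and $w=(w_1,w_2)$, the system reads
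\begin{equation}\label{SV}
\begin{gathered}
\D\rho+\dv((1+\rho)w)=0,\\
\D w+w\cdot\nabla w+bw^\perp+\nabla\rho+\e^2\bar u'(w_2,0)=0,
\end{gathered}
\end{equation}
where $w^\perp=(-w_2,w_1)$. Let $q=\p_1w_2-\p_2w_1-(b-\e^2\bar u')\rho$. Taking the curl of the second equation and using the first, we find
\begin{equation}\label{PV}
\D q+\dv(wq)=-\e(b'-\e^2\bar u'')(1+\rho)w_2=-\e b'w_2+\e\EE .
\end{equation}

Let $k$ be either the multiplication by $\phi(8b/c_0)$, or the Fourier multiplier $\phi(2R\xi_1)$ with $R$ fixed. In both cases $L+k$ and its symbol $\omega^2+k$ have a positive lower bound. So $G=(L+k)^{-1}$ is self-adjoint and commutes with $\p_1$. As an $\e$-pseudodifferential operator in $x$, it has the Weyl symbol $(\omega^2+k)^{-1}+O(\e^2)$ in $S(\langle\omega\rangle^{-2})$.

\begin{Lem}\label{NF}
There is a function $r$ such that $\|r-\Q W\|\le C\e\|W\|_4$ and
\begin{equation}\label{r}
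\D r+\dv(wr)=\e b'G\p_1r-\e b'Gkw_2+\e\EE.
\end{equation}
For the linear system the same holds without $\dv(wr)$, with $\theta=\e^2$ and with no restriction on $\|W\|_4$.
\end{Lem}

\begin{proof}
Let $z=(A_0W)_2$. We have $\D A_0-A_0\D=\e^2\OO_1$ and $\p_1(q-\Q W)=\EE$. Hence \eqref{W}, \eqref{alg} and \eqref{F} give
$$
\D w_2=-z+\EE,\qquad \D z=Lw_2+\p_1q+\EE.
$$
Also $\D G-G\D=\e^2G\OO_2G$. It follows that
$$
w_2=GLw_2+Gkw_2=\D Gz-G\p_1q+Gkw_2+\EE.
$$
We insert this in \eqref{PV} and write $B=b'G$:
$$
\D(q+\e Bz)+\dv(wq)=\e B\p_1(q+\e Bz)-\e^2B^2\p_1z-\e Bkw_2+\e\EE.
$$
Since $-B^2\p_1z=\D B^2\p_1w_2+\EE$, we set
$$
r=q+\e Bz-\e^2B^2\p_1w_2.
$$
The two remaining terms, $\e^3B^3\p_1^2w_2$ and $\dv(w(r-q))$, are of the form $\e\EE$, because $\|r-q\|_{H^1}\le C\e\|W\|_4$. In the linear case one takes $\rho=w_0$ and omits the quadratic terms.
\end{proof}

\subsection{The critical latitudes}

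\begin{Prop}\label{crit}
Let $T>0$ and $0<c\le c_0/2$. There is $c_1\in\,]0,c_0/4]$ such that the following holds. If $W$ solves \eqref{W} on $[0,S]$, with $S\le T\e^{-2}$, $\int_0^S\|W\|_\Lip\,ds\le1$ and $\sup\|W\|_4\le\e$, then
$$
\sup_{[0,S]}\|\Q W\|_{L^2(\{|b'|\le2c_1\})}\le C\|\Q W(0)\|_{L^2(\{|b'|\le c\})}+C_c\,\e^{1/2}\sup_{[0,S]}\|W\|_4,
$$
where $C$ does not depend on $c$.
\end{Prop}

\begin{proof}
Take $k=\phi(8b/c_0)$, and let
$$
\Gamma=\frac{2b''\xi_1\xi_2}{(\omega^2+k)^2},\qquad \kappa=\sup|\Gamma|,\qquad \zeta=\frac{2e^{\kappa t}b'}c,\qquad t=\e^2s .
$$
The weights $m=\phi(\zeta)$ and $n=-\zeta\phi'(\zeta)$ are nonnegative and satisfy
$$\p_tm=-\kappa n,\qquad \p_{x_2}(mb')=b''(m-n).$$
We have $|b'|\le c_0/2$ on $\supp m$ and $|b'|\ge3c_0/4$ on $\supp k$. These sets are a positive distance apart in $x_2$, so $mGk=O(\e^\infty)$ on $L^2$. As $G\p_1$ is skew-adjoint, \eqref{r} gives
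$$
\frac d{ds}\int mr^2\le\e^2\Bigl\langle\Bigl(\p_tm+\frac1\e[mb',G\p_1]\Bigr)r,r\Bigr\rangle+\int(w_2\p_2m-m\dv w)r^2+C_c\e\theta\|W\|_4^2 .
$$
The operator in the first term has the principal symbol $-\kappa n+\Gamma(m-n)\le\kappa m$. By the sharp G\aa rding inequality, and because $|\p_2m|\le C_c\e$,
$$
\frac d{ds}\int mr^2\le C\theta\int mr^2+C_c\e\theta\|W\|_4^2 .
$$
Now $\int_0^S\theta\,ds\le T+1$, and $m=1$ where $|b'|\le2c_1:=ce^{-\kappa T}/2$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Transport of the energy}

\begin{Prop}\label{transport}
Let $V_\e$ solve \eqref{LIN}, with data bounded in $X^4_\e$ whose semiclassical Fourier transform is supported in $\{|\xi_1|\ge1/R\}$. Suppose that the data have a Wigner measure $\mathbf m_0$. Then every Wigner measure $\mathbf m_t$ of a subsequence of $V_\e(t)$ satisfies
$$\tr(\Pi_0\mathbf m_t)=\Phi^t_*\bigl(\GG^t\tr(\Pi_0\mathbf m_0)\bigr).$$
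\end{Prop}

\begin{proof}
Take $k=\phi(2R\xi_1)$, so that $kV_\e(t)=0$ for all $t$. In the variables $(t,x)$, Lemma~\ref{NF} and the composition formula give
$$
\p_tr+\frac i\e\Op^W_\e\Bigl(\bar u\xi_1-\frac{b'\xi_1}{\omega^2+k}\Bigr)r=\Op^W_\e\Bigl(\frac{b''\xi_1\xi_2}{(\omega^2+k)^2}\Bigr)r+O_{L^2}(\e).
$$
For $a\in C_c^\infty(\R^4)$, the time derivative of $\langle\Op^W_\e(a)r,r\rangle$ is therefore bounded. Along a subsequence, $r(t)$ has a Wigner measure $\nu_t$ for all $t$. It is carried by $\{|\xi_1|\ge1/R\}$, where $k=0$, and it solves
$$
\p_t\nu+\{H,\nu\}=2b''\xi_1\xi_2\,\omega^{-4}\nu .
$$
This equation determines $\nu_t$, so the whole family converges. By Lemma~\ref{NF} and \eqref{proj}, $\nu_t=\sq\mathbf m_t\sq^*=\omega^2\tr(\Pi_0\mathbf m_t)$. Finally
\begin{equation}\label{brackets}
\{H,\omega^2\}=-2\xi_1\xi_2\Bigl(\bar u'-\frac{b''}{\omega^2}\Bigr),\qquad \{H,b'\}=\frac{2b'b''\xi_1\xi_2}{\omega^4}.
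\end{equation}
Hence $\mu=\nu/\omega^2$ solves $\p_t\mu+\{H,\mu\}=2\bar u'\xi_1\xi_2\omega^{-2}\mu$, which is the claim.
\end{proof}

\section{Study of the Poincar\'e waves}\label{poincare}

The escape of Poincar\'e waves follows from an identity between differential operators. No spectral information on $L$ is needed.

\begin{Prop}\label{escape}
Let $V_\e$ solve \eqref{LIN}, with $V_\e(0)$ and $x_1V_\e(0)$ bounded in $X^4_\e$. For $0<t\le T$ and $R'>0$,
$$
\|\e\p_{x_1}A_\e^2V_\e(t)\|_{L^2(\{|x_1|\le R'\})}\le C\e/t .
$$
Consequently every Wigner measure $\mathbf m_t$ of a subsequence of $V_\e(t)$ equals $\Pi_0\tr(\Pi_0\mathbf m_t)$ on $\{\xi_1\neq0\}$.
\end{Prop}

\begin{proof}
Let $V(s,y)=\e V_\e(t,x)$. By the linear case of Lemma~\ref{energy} below, $\|V(s)\|_4\le C$. We differentiate $\sA^3=\omega^2\sA$ in $\xi_1$ and multiply on the right by $\sA$. Since $\p_{\xi_1}\sA=J$, this gives
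$$
\sA J\sA^2+\sA^2J\sA=2\xi_1\sA^2 .
$$
Consider
$$
Y=2s\p_1A^2V-(Ay_1A^2+A^2y_1A)V .
$$
As $[A,y_1]=J+\e\bar u$ and $A=A_0+\e\OO_1$, the previous identity shows that
$$
(\p_s+A)Y=\bigl(2\p_1A^2-A(J+\e\bar u)A^2-A^2(J+\e\bar u)A\bigr)V=\e\OO_3V .
$$
Since $\|Y(0)\|\le C/\e$, we get $\|Y(s)\|\le C/\e$ for $s\le T\e^{-2}$. The second term of $Y$ has norm at most $C/\e$ on $\{|y_1|\le R'/\e\}$. Dividing by $2s=2t/\e^2$ gives the estimate.

It follows that $\xi_1^2\sA^2\mathbf m_t\sA^2=0$. Thus $(1-\Pi_0)\mathbf m_t(1-\Pi_0)=0$ on $\{\xi_1\ne0\}$. Since $\mathbf m_t\ge0$ and $\Pi_0$ has rank one, the last assertion follows.
\end{proof}

\section{Control of the nonlinear terms}\label{nonlinear}

\subsection{The energy estimate}
We need the estimate of \cite[Section~7]{CGPS} in a form which keeps the Lipschitz norm.

\begin{Lem}\label{energy}
For small $\e$, solutions of \eqref{W} satisfy
$$\|W(s)\|_4\le C\|W(0)\|_4\exp\Bigl(C\int_0^s\theta\,ds'\Bigr).$$
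For the linear system this holds with $\theta=\e^2$.
\end{Lem}

\begin{proof}
Let $\LL=1+L-2\e b'J$. A computation gives
$$
[L,A_0]=2\e b'\begin{pmatrix}0&0&-b\\0&0&\p_2\\-b&-\p_2&0\end{pmatrix}+\e^2\OO_0=2\e b'[J,A_0]+\e^2\OO_0 .
$$
Also $[\LL,\e\bar u\p_1]=\e^2\OO_2$. Hence $[\LL,A]=\e^2\OO_2$ and $[\LL^2,A]=\e^2\OO_4$. Next,
$$
\LL^4=\sum_{j+|\alpha|\le4}c_{j\alpha}(b^j\p^\alpha)^*b^j\p^\alpha+\e\OO_7
$$
with positive constants $c_{j\alpha}$. So $\|\LL^2W\|$ is equivalent to $\|W\|_4$ for small $\e$.

The operator $\LL^2=(1+L)^2+\e\OO_2$ is scalar up to terms of order two. Therefore $[\LL^2,S_i(W)\p_i]W$ is a sum, with bounded coefficients, of products $b^j\p^\alpha w_l\,\p^\gamma w_{l'}$ of two kinds. Either $j+|\alpha|+|\gamma|\le4$, or this sum is $5$ and $|\alpha|,|\gamma|\ge1$. By \eqref{tame}, applied to $W$ or to $\nabla W$, their norms are at most $C\|W\|_\Lip\|W\|_4$. Since the $S_i$ are symmetric, integration by parts (justified by the usual regularization) gives $\frac d{ds}\|\LL^2W\|^2\le C\theta\|\LL^2W\|^2$.
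\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Fix $T$ and $c\in\,]0,c_0/2]$. Let $S\le T\e^{-2}$ be such that $W$ exists on $[0,S]$ and
\begin{equation}\label{boot}
\int_0^S\|W\|_\Lip\,ds\le1 .
\end{equation}
By Lemma~\ref{energy} and \eqref{F}, $\sup\|W\|_4+\int_0^S\|F\|_3\,ds\le C\delta$. This is less than $\e$ for small $\e$, as $\delta\le\e^{7/4}$. Propositions~\ref{crit} and~\ref{Str} then give
\begin{equation}\label{key}
\Bigl(\e^2\int_0^S\|W\|^4_\Lip\,ds\Bigr)^{1/4}\le\delta\bigl(C_c\,\e^{1/4}+C\pi_\e(c)^{2/3}\bigr),
\end{equation}
with $C$ independent of $c$. By H\"older's inequality,
\begin{equation}\label{key2}
\int_0^S\|W\|_\Lip\,ds\le(\e^2S)^{3/4}\e^\eta\bigl(C_c\,\e^{1/4}+C\pi_\e(c)^{2/3}\bigr).
\end{equation}

Under \eqref{D} we fix $c$ so that $\pi_\e(c)^{2/3}=O(\e^{1/4})$. The right-hand side of \eqref{key2} is then at most $C(\e^2S)^{3/4}\e^{\eta+1/4}$. If $\eta>-1/4$, this is less than $1/2$ for small $\e$. If $\eta=-1/4$, we take the constants corresponding to $T=1$ and restrict $\e^2S$ to a small fixed interval. Under \eqref{D0} with $\eta=0$, the right-hand side is made arbitrarily small by choosing first $c$ and then $\e$.

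In each case \eqref{boot} improves itself, so by continuity the solution exists and satisfies these bounds on the whole interval. As $W=\e\delta U_\e$, inequality \eqref{key} gives \eqref{Linf}. Finally $\|N(W)\|\le C\delta\|W\|_\Lip$, so Duhamel's formula yields
$$
\sup_{[0,T]}\|U_\e-V_\e\|_{L^2(dx)}\le C\int_0^{T/\e^2}\|W\|_\Lip\,ds .
$$
With \eqref{key2} this proves \eqref{err}. The variants in part (2) follow by letting $\e\to0$ and then $c\to0$.\qed

\subsection{Proof of Theorem~\ref{T1}}
By Theorem~\ref{T2}, $T_\e\to\infty$ and we may replace $U_\e$ by $V_\e$. Consider the truncated data
$$U^R_{\e,0}=\bigl(1-\phi(-iR\e\p_{x_1})\bigr)\bigl(\phi(x_1/R)U_{\e,0}\bigr).$$
They satisfy the assumptions of Propositions~\ref{transport} and~\ref{escape}, which together identify the Wigner measure of the corresponding solution. Compactness at infinity, the $X^4_\e$ bound and the assumption on $\{\xi_1=0\}$ give
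$$\lim_{R\to\infty}\ \limsup_{\e\to0}\|U^R_{\e,0}-U_{\e,0}\|_{L^2}=0.$$
The linear flow is bounded on $L^2$ and $\GG^t\le e^{t\|\bar u'\|_\infty}$, so we may let $R\to\infty$. This gives the Wigner measure in (1). Formula \eqref{law} follows, because $U_\e(t)$ is bounded in $X^1_\e$.

For (2), choose $K$ containing in its interior the closure of $\{x^t:t\ge0\}$, for some ray issued from $\Lambda\cap\supp\mu^R$. Then apply \eqref{law}, noting that $\Phi^t$ is continuous and $\GG^t>0$. When $b'(x_2)\ne0$, \eqref{brackets} shows that
\begin{equation}\label{action}
\GG^t=\frac{(b'/\omega^2)\circ\Phi^t}{b'/\omega^2}.
\end{equation}
Under the second assumption of (2), there is a set of positive $\mu^R$-measure whose forward rays stay in one compact subset of $\{b'\ne0,\ \xi_1\neq0\}$. By \eqref{action}, $\GG^t$ has a positive lower bound on this set, uniformly in $t$.

For (3), the finite measure $\omega^2\mu^R$ is the Wigner measure of $q_{\e,0}$. By \eqref{D} it is carried by $\{|b'|\ge c\}$. Since $\bar u-b'/\omega^2$ is constant along rays, \eqref{action} gives $\GG^t\le1+2\|\bar u\|_\infty\omega^2/c$ there, and this bound is $\mu^R$-integrable. Also $\GG^t\le C(x,\xi)|\xi^t|^{-2}$, so that $\varphi(x^t)\GG^t\to0$ almost everywhere. We conclude by dominated convergence in \eqref{law}.\qed

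\section{Optimality}\label{optimal}

\subsection{Kelvin waves: proof of Theorem~\ref{T3}(1)}
The system is invariant under translation of the latitude and under $(x_1,u_1,b,\bar u)\to(-x_1,-u_1,-b,-\bar u)$. So we may assume $b(0)=0$ and $b'(0)>0$. Choose $\tilde b$ equal to $b$ near $0$, with $\tilde b'\in C_b^\infty$ and $\inf\tilde b'>0$. In this paragraph we set
$$
z=\sqrt\e\,y_2,\qquad \beta(z)=\frac{\tilde b(\sqrt\e z)}{\sqrt\e},\qquad \Psi(z)=n_\e\exp\Bigl(-\int_0^z\beta\Bigr),\qquad c_\e=\frac{\int\bar u(\sqrt\e z)\Psi^2dz}{\int\Psi^2dz},
$$
where $n_\e>0$ is fixed by $3\int\Psi^3=2\int\Psi^2$. The function $\Psi$ has uniform Gaussian decay, and converges to a nonzero Gaussian $\Psi_0$ as $\e\to0$.

Let $a_0\ne0$ be real, with $\hat a_0\in C_c^\infty(\R\setminus\{0\})$. Let $a(\tau,\vartheta)$ solve
$$
\p_\tau a+a\p_\vartheta a=0,\qquad a(0)=a_0 .
$$
It is smooth up to a finite time $\tau^*$, and $\|a(\tau)\|_{H^4}\to\infty$ as $\tau\to\tau^*$. We define
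$$
U^\star_\e(x)=\e^{-3/4}a_0(x_1/\e)\Psi(x_2/\sqrt\e)\,(1,1,0).
$$
This family is bounded in every $X^k_\e$ and satisfies \eqref{D}. It is microlocalized in $\{x=0,\ \xi_2=0,\ \xi_1\in\supp\hat a_0\}$. The data $MU^\star_\e$ correspond to
$$W(0)=\alpha\,a_0(y_1)\Psi(z)(1,1,0),\qquad \alpha=M\e^{9/4+\eta}.$$

\begin{Lem}\label{Kelvin}
Let $\tau_0<\tau^*$, $\e^2\le\alpha\le\e$ and $\vartheta=y_1-(1+\e c_\e)s$. As long as $W$ exists and $\alpha s\le\tau_0$,
$$
\|w_0(s)-\alpha\,a(\alpha s,\vartheta)\Psi(z)\|\le C\alpha\e^{-1/4}\Bigl(\frac\alpha\e+\sqrt\e+\e^2s\Bigr),
$$
where $C$ does not depend on $\alpha$ or on the small parameter $\e$. The linear solution satisfies the same estimate with $a_0(\vartheta)$ in place of $a(\alpha s,\vartheta)$.
\end{Lem}

\begin{proof}
We construct an approximate solution of \eqref{SV}. We may do so with $\tilde b$ in place of $b$, since the resulting errors are exponentially small. Let $\tau=\alpha s$ and $\varkappa=\alpha+\e^{3/2}$. Here $O(\mu)$ denotes a finite sum of terms $\mu\,e(\tau,\vartheta)P(z)\Psi(z)$, where $e$ is bounded in $C^k([0,\tau_0];H^k)$ for all $k$, and each derivative of $P$ grows at most polynomially, uniformly in $\e$. Such a term has $H^1(dy)$ norm at most $C\mu\e^{-1/4}$.

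Two equations can be solved within this class. The first is $(\p_z+\beta)f=P\Psi$, with $f=\Psi\int_0^zP$. The second is $(\p_z-\beta)f=P\Psi$, provided $\int P\Psi^2=0$, with
$$
f=\Psi^{-1}\int_{-\infty}^zP\Psi^2=-\Psi^{-1}\int_z^\infty P\Psi^2 .
$$
Indeed $\Psi(z')/\Psi(z)\le e^{-c(z'-z)^2}$ when $z$ lies between $0$ and $z'$. So $f/\Psi$ grows at most polynomially, and the equation then bounds its derivatives.

\emph{The main term.} Take $\rho=w_1=\alpha a\Psi$ and $w_2=0$. The equation for $w_2$ holds exactly. Using the Burgers equation, we find that the sum and the difference of the residuals of the equations for $\rho$ and $w_1$ are $\p_\vartheta f_+$ and $\p_\vartheta f_-$, where
$$
f_+=\tfrac12\alpha^2a^2(3\Psi^2-2\Psi)+2\alpha\e(\bar u-c_\e)a\Psi,\qquad f_-=\tfrac12\alpha^2a^2\Psi^2 .
$$
Since $\bar u-c_\e=\sqrt\e P(z)$, we have $f_\pm=O(\alpha\varkappa)$. By the choice of $n_\e$ and $c_\e$, both terms of $f_+$ are orthogonal to $\Psi$.

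\emph{The corrector.} We add $\bigl(\frac12(g_++g_-),\frac12(g_+-g_-),\p_\vartheta g\bigr)$ to $(\rho,w_1,w_2)$, where successively
\begin{gather*}
\sqrt\e(\p_z-\beta)g=-f_+,\qquad 2g_-=f_-+\sqrt\e(\p_z+\beta)g,\\
\sqrt\e(\p_z+\beta)g_+=2\p_\vartheta^2g-\sqrt\e(\p_z-\beta)g_- .
\end{gather*}
These equations say that $-\p_\vartheta+A_0$, applied to the corrector, cancels the previous residual. We get $g=O(\alpha\varkappa/\sqrt\e)$, $g_-=O(\alpha\varkappa)$ and $g_+=O(\alpha\varkappa/\e)$. The new residual comes from $\alpha\p_\tau$, $\e(\bar u-c_\e)\p_\vartheta$ and $\e^2\bar u'$ acting on the corrector, and from the quadratic terms which contain it. As $\varkappa\le2\e$, it is $O(\alpha\varkappa^2/\e)$.

We have obtained $(\rho^a,w^a)$, with $\|(\rho^a,w^a)\|_\Lip\le C\alpha$, solving \eqref{SV} up to a residual $(e_0,e)$ whose $H^1$ norm is at most $E:=C\alpha\e^{-1/4}\varkappa^2/\e$.

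\emph{Stability.} The function $1+w_0/2$ solves a homogeneous transport equation, so it stays positive. Let $d=w-w^a$, $\varrho=\rho-\rho^a$, $v^a=w^a+(\e\bar u,0)$ and $\mathcal H=\frac12\int\bigl((1+\rho)|d|^2+\varrho^2\bigr)$. Subtracting the equations and integrating by parts gives
$$
\frac{d\mathcal H}{ds}=-\int(1+\rho)\,d\cdot(d\cdot\nabla v^a+e)-\int\Bigl(\frac12\varrho^2\dv v^a+\varrho e_0\Bigr).
$$
We have $\int(1+\rho)|e|^2\le C\|e\|^2+\|\varrho\|\|e\|_{L^4}^2$. Therefore $\frac{d}{ds}\mathcal H\le C\alpha\mathcal H+CE\sqrt{\mathcal H}$ while $\mathcal H\le1$. Initially $\sqrt{\mathcal H}\le C\alpha\e^{-1/4}\varkappa/\e$. Hence, for $\alpha s\le\tau_0$,
$$
\sqrt{\mathcal H(s)}\le C\alpha\e^{-1/4}\,\frac{\varkappa+s\varkappa^2}\e\le C\alpha\e^{-1/4}\Bigl(\frac\alpha\e+\sqrt\e+\e^2s\Bigr),
$$
and in particular $\mathcal H$ stays below $1$. Since $w_0=2(\sqrt{1+\rho}-1)$, we have $|w_0-\rho^a|\le C(|\varrho|+|\rho^a|^2)$, and the estimate follows. In the linear case we take $a=a_0$, omit the terms in $\alpha^2$ from $f_\pm$, and use the $L^2$ bound on the flow.
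\end{proof}

Note that $\alpha\e^{-1/4}=M\delta$. If $\eta=-1/4$, then $\alpha s=Mt$, and Theorem~\ref{T2} gives existence for small $t$. As $a_0a_0'\not\equiv0$, we have $\|a(\tau)-a_0\|_{L^2}\ge c\tau$ for small $\tau$. Lemma~\ref{Kelvin} yields, for small $t$,
$$
\liminf_{\e\to0}\|U_\e(t)-V_\e(t)\|_{L^2}\ge M(cMt-Ct),
$$
where $c$ and $C$ do not depend on $M\geq1$. This proves (a).

Let now $-5/4<\eta<-1/4$ and $M=1$, so that $\e^2\ll\alpha\ll\e$. Suppose that the supremum in (b) is at most $M'$ along a sequence $\e\to0$. Then $W$ exists for $\alpha s<\tau^*$. For each $\tau<\tau^*$, the function $\alpha^{-1}w_0(\tau/\alpha)$ converges to $a(\tau)\Psi_0$ in $L^2(d\vartheta\,dz)$, by Lemma~\ref{Kelvin}. Its derivatives in $\vartheta$ of order at most $4$ are bounded by $M'$ in that space. So $\|a(\tau)\|_{H^4}\le CM'$ for all $\tau<\tau^*$, a contradiction. This proves (b).\qed

\begin{Rem}
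The function $U^\star_\e$ has $L^1$ norm $O(\e^{3/4})$. Pairing the first components of $V_\e(t)$ and of the translate of $U_\e^\star$, Lemma~\ref{Kelvin} gives $\|V_\e(t)\|_{L^\infty}\ge c\e^{-3/4}$ for small $t$. By \eqref{err} the same holds for $U_\e$ when $\eta>-1/4$. The exponent in \eqref{Linf} is thus optimal.
\end{Rem}

\subsection{Vortices on a critical latitude: proof of Theorem~\ref{T3}(2)}
Assume $b'(0)=0$, so that $b_*=b(0)\ne0$. Let $A_*$ and $\Q_*$ be the operators $A_0$ and $\Q$ with $b$ replaced by $b_*$. Choose a real $\psi$ such that
$$
\hat\psi\in C_c^\infty(\{\xi_1\ne0\}),\qquad \nabla^\perp\psi\cdot\nabla\Delta\psi\not\equiv0 .
$$
This is possible because the first condition defines a dense subset of $H^4$ and the second a nonempty open one. Take $U_{\e,0}(x)=\e^{-1}(\Q_*^*\psi)(x/\e)$, that is $W(0)=\e^2\Q_*^*\psi$.

By Lemma~\ref{energy} and the Sobolev inequality, $\|W\|_4\le C\e^2$ for $t\le T$, if $T$ is small. We divide $W$ and $q$ by $\e^2$ and regard them as functions $W_\e$, $q_\e$ of $t$ and $(y_1-\bar u(0)t/\e,y_2)$. Equation \eqref{PV} becomes
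$$
\p_tq_\e+\frac{\bar u(\e y_2)-\bar u(0)}\e\p_1q_\e+\frac{b'(\e y_2)}\e w_{\e,2}+\dv(w_\e q_\e)=O_{L^2}(\e).
$$
Thus $q_\e$ is bounded in $L^\infty_tH^3$ and $\p_tq_\e$ in $L^\infty_tL^2_{\rm loc}$.

Suppose that $\sup_{[0,T]}\|U_\e-V_\e\|_{L^2}\to0$ along a sequence. After extraction, $q_\e\to q$ in $C([0,T];L^2_{\rm loc})$ and $W_\e\rightharpoonup W$ weakly-$*$ in $L^\infty_tH^4$. The limit of \eqref{W} is $A_*W=0$, and $q=\Q_*W$. By \eqref{proj}, $W=\Q_*^*(b_*^2-\Delta)^{-1}q$. Moreover
$$
\p_tq+\bar u'(0)y_2\p_1q+b''(0)y_2w_2+\dv(wq)=0,\qquad q(0)=(b_*^2-\Delta)\psi .
$$
The linear solutions have the same limit, so $(q,w)$ also satisfies this equation without its last term. Hence $\dv(wq)=0$. This expression is continuous in $t$ with values in distributions. At $t=0$ it equals $\nabla^\perp\psi\cdot\nabla\Delta\psi$, a contradiction.\qed

\appendix

\section{A scalar Strichartz estimate}

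The following variant of the estimates of \cite{BGT,KTZ} uses only one direction of curvature. It allows a small parameter $\sigma$ and a degeneracy at $\Xi=0$.

\begin{Lem}\label{scalarStr}
Let $g(X_2)$, $p(X_2,\Xi)$ and $a(X_2,\Xi)$ be real functions in a bounded subset of $C_b^\infty$, with $a$ supported in $\{|\Xi|\le3\}$. Let $\gamma>0$, and assume that
\begin{itemize}
\item either $|\p^2_\Xi p|\ge\gamma$ on $\supp a$,
\item or $p$ is odd in $\Xi$ and $|\p_\Xi^2p|\ge\gamma|\Xi|$ on $\supp a$.
\end{itemize}
Let $h,\sigma\in\,]0,1]$. If $\bigl(\p_\tau+g\p_{X_1}+\frac{i\sigma}h\Op^W_h(p)\bigr)v=f$ on $I\times\R^2$, with $|I|\le1$, then
$$
\|\Op_h(a)^*v\|_{L^4(I;L^\infty)}\le Ch^{-3/4}\sigma^{-1/4}\bigl(\|v\|_{L^\infty(I;L^2)}+\|f\|_{L^1(I;L^2)}\bigr).
$$
The constant depends only on $\gamma$ and on the bounded subset.
\end{Lem}

\begin{proof}
Let $\mathcal U(\tau)$ be the unitary group of the homogeneous equation, and $K=\Op_h(a)$. It suffices to prove, for $0<|\tau|\le\tau_0$ with $\tau_0$ small but uniform, that
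\begin{equation}\label{disp}
\|K^*\mathcal U(\tau)K\|_{L^1\to L^\infty}\le Ch^{-3/2}(\sigma|\tau|)^{-1/2}.
\end{equation}
Indeed the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality then give the homogeneous estimate on intervals of length $\tau_0$. Duhamel's formula gives the rest.

The eikonal equation has the solution $\varphi=X\cdot\Xi-\tau g(X_2)\Xi_1+\sigma\psi(\tau,X_2,\Xi)$, where
$$
\p_\tau\psi=-p\bigl(X_2,\Xi_1,\Xi_2-\tau g'\Xi_1+\sigma\p_{X_2}\psi\bigr),\qquad\psi(0)=0 .
$$
By the method of characteristics, $\psi$ exists and is bounded in $C_b^\infty$ for $|\tau|\le\tau_0$ and $|\Xi|\le4$, uniformly in $\sigma\in[0,1]$. In particular $\psi=-\tau p+O(\tau^2)$ in $C^3_\Xi$. If $p$ is odd in $\Xi$, so is $\psi$, by uniqueness.

Let $a_\tau(X_2,\Xi)$ solve the first transport equation, with initial value $a$. It is bounded in $C_b^\infty$, and its support is obtained from that of $a$ by moving $X_2$ by $O(\tau)$. The operator $\tilde{\mathcal U}(\tau)$ with kernel
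\begin{equation}\label{kernel}
(2\pi h)^{-2}\int e^{i(\varphi(\tau,X,\Xi)-Y\cdot\Xi)/h}a_\tau(X_2,\Xi)\,d\Xi
\end{equation}
satisfies $\mathcal U(\tau)K-\tilde{\mathcal U}(\tau)=O(h)$ on $L^2$ (Appendix~\ref{appB}). This difference acts only on the frequencies $|\Xi|\le3$, so it is $O(1)$ from $L^1$ to $L^2$. The operator $K^*$ is $O(h^{-1})$ from $L^2$ to $L^\infty$, and $O(1)$ on $L^\infty$. It thus remains to bound the integral in \eqref{kernel} by $C(h/\sigma|\tau|)^{1/2}$.

For small $\tau_0$, we have in both cases
$$
|\p^2_\Xi\psi|\ge c|\tau||\Xi|\quad\text{on }\supp a_\tau .
$$
In the second case this uses the oddness: the Hessians of $\psi+\tau p$ and of $\p_{X_2}p$ vanish at $\Xi=0$, so they are $O(\tau^2|\Xi|)$ and $O(|\Xi|)$ respectively.

With a smooth partition of unity, cut each dyadic annulus $|\Xi|\sim\mu\le4$ into a bounded number of discs of radius $c'\mu$. If $c'$ is small, then on each disc meeting $\supp a_\tau(X_2,\cdot)$ there is a fixed direction $e$ with $|\p_e^2\psi|\ge c''|\tau|\mu$, because $\p_\Xi^3\psi=O(\tau)$. The rest of the phase is linear in $\Xi$. Van der Corput's lemma in the direction $e$ bounds the contribution of the disc by $C\mu\,(h/\sigma|\tau|\mu)^{1/2}$. Summing over $\mu$ gives \eqref{disp}.
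\end{proof}

\section{Standard facts from semiclassical analysis}\label{appB}

We write $\Op_h$ and $\Op^W_h$ for the left and Weyl quantizations, and $\{a,a'\}=\nabla_\xi a\cdot\nabla_xa'-\nabla_xa\cdot\nabla_\xi a'$. For an order function $m$, the class $S(m)$ consists of the symbols all of whose derivatives are $O(m)$.

\subsection{Symbolic calculus}
We use the following results of \cite[Chapters 4 and 8]{Z}. They are uniform on bounded sets of symbols.

The composition of symbols in $S(m_1)$ and $S(m_2)$ has an expansion in $S(m_1m_2)$, whose terms are supported in the intersection of the supports. In the Weyl quantization it begins with $aa'+\frac h{2i}\{a,a'\}+O(h^2)$. Symbols in $S(1)$ give bounded operators on $L^2$. If moreover $a\ge0$, then $\Op^W_h(a)\ge-Ch$ (the sharp G\aa rding inequality). If $a\in S(m)$ and $a\ge cm$, then for small $h$ the inverse of $\Op^W_h(a)$ has the Weyl symbol $1/a+O(h^2)$ in $S(1/m)$.

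\subsection{The WKB parametrix}
If the phase solves the eikonal equation and the amplitude solves the first transport equation, then the kernel \eqref{kernel} solves the evolution equation up to $h$ times a kernel of the same form with amplitude in $C_b^\infty$ \cite[Chapter~10]{Z}. The corresponding operators are uniformly bounded on $L^2$, because $\p_X\p_\Xi\varphi$ is close to the identity and the derivatives of $\varphi$ of order at least two are bounded \cite{AF}.

\subsection{Wigner measures}
A bounded family $(f_\e)$ in $L^2(\R^2;\mathbf C^n)$ has the Wigner measure $\mathbf m$ if
$$\langle\Op_\e^W(a)f_\e,f_\e\rangle\to\int\tr(a\,d\mathbf m)$$
for all matrix symbols $a\in C_c^\infty(\R^4)$. Such a measure is finite and nonnegative, and exists along subsequences \cite{GMMP}. If $\e\nabla f_\e$ is bounded in $L^2$, then $|f_\e|^2dx$ converges vaguely to the $x$-marginal of $\tr\mathbf m$. The family is compact at infinity if $\limsup_{\e\to0}\|f_\e\|_{L^2(\{|x|\ge R\})}\to0$ as $R\to\infty$. When both conditions hold, the convergence extends to all $a\in S(1)$.

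\begin{thebibliography}{99}
\bibitem{AF} K. Asada and D. Fujiwara, On some oscillatory integral transformations in $L^2(\R^n)$, Japan. J. Math. 4 (1978).
\bibitem{Boyd} J. P. Boyd, The nonlinear equatorial Kelvin wave, J. Phys. Oceanogr. 10 (1980).
\bibitem{BG} F. P. Bretherton and C. J. R. Garrett, Wavetrains in inhomogeneous moving media, Proc. Roy. Soc. London A 302 (1968).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. 126 (2004).
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.
\bibitem{CGPS0} C. Cheverry, I. Gallagher, T. Paul and L. Saint-Raymond, Trapping Rossby waves, C. R. Acad. Sci. Paris, Ser. I 347 (2009), 879--884.
\bibitem{CGPS} C. Cheverry, I. Gallagher, T. Paul and L. Saint-Raymond, Semiclassical and spectral analysis of oceanic waves, Duke Math. J. 161 (2012); arXiv:1005.1146.
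\bibitem{CP} C. Cheverry and T. Paul, On some geometry of propagation in diffractive time scales, Discrete Contin. Dyn. Syst. 32 (2012).
\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{DDM} V. Duch\^ene, A. Duran and K. Msheik, Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems, arXiv:2606.01913.
\bibitem{DMS} A. Dutrifoy, A. J. Majda and S. Schochet, A simple justification of the singular limit for equatorial shallow-water dynamics, Comm. Pure Appl. Math. 62 (2009).
\bibitem{GPS} I. Gallagher, T. Paul and L. Saint-Raymond, On the propagation of oceanic waves driven by a strong macroscopic flow, arXiv:1011.4435.
\bibitem{GSR} I. Gallagher and L. Saint-Raymond, Mathematical study of the betaplane model: equatorial waves and convergence results, M\'em. Soc. Math. Fr. 107 (2006).
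\bibitem{GMMP} P. G\'erard, P. Markowich, N. Mauser and F. Poupaud, Homogenization limits and Wigner transforms, Comm. Pure Appl. Math. 50 (1997).
\bibitem{Kl} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985).
\bibitem{KTZ} H. Koch, D. Tataru and M. Zworski, Semiclassical $L^p$ estimates, Ann. Henri Poincar\'e 8 (2007).
\bibitem{Ripa} P. Ripa, Nonlinear wave-wave interactions in a one-layer reduced-gravity model on the equatorial $\beta$ plane, J. Phys. Oceanogr. 12 (1982).
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
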